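# A random Young tower mixes at the rate of its tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random Young towers over an arbitrary ergodic automorphism, with no uniformity assumption on the return times or on aperiodicity. We give a necessary and sufficient condition for quenched decay of correlations. Under that condition, correlations decay at an exponential, stretched exponential or regularly varying rate if and only if the quenched tail of the tower does. For regularly varying tails we also find the leading term of the correlations, which is a quenched version of the theorems of Sarig and Gouëzel. As an application we obtain exact quenched asymptotics for ergodically driven intermittent maps.

## 1. Introduction

Alves, Bahsoun, Ruziboev and Varandas [ABRV, Theorem 2.2] proved that quenched correlations on a random Young tower over an ergodic automorphism are at most $C_\omega e^{-\theta' n}$. They assume that the return times satisfy $\lambda_\omega(R_\omega>n)\le Ce^{-\theta n}$ with $C$ independent of $\omega$. They also assume uniform aperiodicity:

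**(U)** There are $\varepsilon_0>0$ and integers $p_1,\dots,p_N$ with greatest common divisor $1$ such that $\lambda_\omega(R_\omega=p_i)\ge\varepsilon_0$ for all $i$ and almost all $\omega$.

The other strongest results known to me are the following.

* **I.i.d. driving.** Random towers were introduced in [BBMD]. Bahsoun, Bose and Ruziboev [BBR] assume $\lambda_\omega(R_\omega>n)\le Cn^{-1-\beta}(\log n)^b$ for $n\ge n_1(\omega)$, where $n_1$ has a stretched exponential tail. They also assume (U), uniformly bounded tower mass and an annealed local bound. They obtain the rate $n^{-\beta+\delta}$ for every $\delta>0$.
* **Nonstationary sequences.** Korepanov and Leppänen [KL1] prove polynomial, stretched exponential and exponential memory loss under uniform tail bounds for first return times. Leppänen and Takahasi [LT] obtain stretched exponential memory loss for general stopping times. In [KL2] the tail at time $j$ may be as large as $C\max(1,n-\Theta j)^{-1-\beta}$ with $\Theta$ small, which gives polynomial upper bounds for ergodic compositions of intermittent maps. Both [KL1] and [KL2] assume a uniform lower bound on the probability of being in the base at all large times.
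* **Exact asymptotics.** For a single map these are due to Sarig [S] and Gouëzel [G], who use operator renewal theory. I know of no quenched counterpart.

The new results are:

1. a necessary and sufficient replacement for (U) (Theorem A);
2. necessary and sufficient conditions for exponential, stretched exponential and regularly varying rates, with no uniformity or integrability in $\omega$ (Theorem B);
3. the leading term of the quenched correlations (Theorems C and D).

In particular, annealed tail bounds alone suffice, and the rate of [BBR] holds for every ergodic driving without the loss $n^\delta$. We do not address two complementary results: the tail estimates for $C_\omega$ in [BBR], and the faster rates for special initial measures in [KL1, KL2].

The proof is a coupling argument in the tradition of Young [Y], using the regular densities of [KKM, KL1]. Working at a positive density set of good times is an idea from [Bu, ABRV]. The new ingredient is a scalar inequality for the uncoupled mass, which we solve with time measured by the number of good times. Bad stretches of the environment then need no control.

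## 2. Setting and results

Let $\sigma$ be an ergodic automorphism of a probability space $(\Omega,\mathbb P)$. For each $\omega$ we are given:

* a probability space $(\Lambda_\omega,\lambda_\omega)$ with a pseudometric $d\le1$;
* a countable partition $\mathcal A_\omega$ of $\Lambda_\omega$ into sets of positive measure;
* a return time $R_\omega:\Lambda_\omega\to\{1,2,\dots\}$, equal to a constant $R(a)$ on each $a\in\mathcal A_\omega$;
* for each $a\in\mathcal A_\omega$, a bimeasurable bijection $f_a:a\to\Lambda_{\sigma^{R(a)}\omega}$, with inverse $g_a$, such that $(f_a)_*(\lambda_\omega|_a)$ has a density $J_a>0$.

All data are jointly measurable in $\omega$ and the space variables. Pointwise inequalities are understood on sets of full measure, and suprema and infima of functions are essential. We assume that there are $\gamma\in(0,1)$ and $D>0$ with

$$d(g_ax,g_ay)\le\gamma\, d(x,y),\qquad J_a(x)\le e^{Dd(x,y)}J_a(y).\tag{1}$$

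The Markov and distortion conditions (P1), (P2) of [ABRV, BBR] for the return branches give (1) with $d=\gamma^{s}$, where $s$ is the separation time.

The tower is
$$\Delta_\omega=\{(x,\ell):\ \ell\ge0,\ x\in\Lambda_{\sigma^{-\ell}\omega},\ R_{\sigma^{-\ell}\omega}(x)>\ell\}.$$
We identify floor $0$ with $\Lambda_\omega$, and write $\lambda_\omega$ also for the natural measure on $\Delta_\omega$. The *atoms* are the sets $a\times\{\ell\}$ with $a\in\mathcal A_{\sigma^{-\ell}\omega}$ and $R(a)>\ell$. On such an atom put $\tau=R(a)-\ell$, the time until the next return. The tower map $F_\omega:\Delta_\omega\to\Delta_{\sigma\omega}$ sends $(x,\ell)$ to $(x,\ell+1)$ if $\tau>1$, and to $(f_ax,0)$ if $\tau=1$.

The **quenched tail** of the tower is
$$q_\omega(n)=\lambda_\omega(\tau>n)=\sum_{\ell\ge0}\lambda_{\sigma^{-\ell}\omega}(R_{\sigma^{-\ell}\omega}>n+\ell).$$
Our only standing assumption besides (1) is that the total mass $|\Delta_\omega|=q_\omega(0)$ is finite almost surely. It need not be integrable.

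For $\varphi:\Delta_\omega\to\mathbb R$, let $\operatorname{Lip}\varphi$ be the least constant such that
$$|\varphi(g_ax,\ell)-\varphi(g_ay,\ell)|\le \operatorname{Lip}\varphi\cdot d(x,y)$$
on all atoms. Put $\|\varphi\|=\|\varphi\|_\infty+\operatorname{Lip}\varphi$. This is at most the norm used in [ABRV]. Given probability measures $\mu_\omega=h_\omega\lambda_\omega$, define
$$\operatorname{Cor}_\omega(n)=\sup_{\|\varphi\|\le1,\ \|\psi\|_\infty\le1}\Big|\int\varphi\cdot\psi\circ F^n_\omega\,d\lambda_\omega-\int\varphi\,d\lambda_\omega\int\psi\,d\mu_{\sigma^n\omega}\Big|.$$

Consider the directed graph on $\mathbb Z$ with an edge $s\to t$ whenever $\lambda_{\sigma^s\omega}(R_{\sigma^s\omega}=t-s)>0$. A *descendant* of $s$ is the endpoint of a directed path from $s$, possibly of length zero. Our aperiodicity condition is:

**(A)** Almost surely, any two integers have a common descendant.

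**Theorem A.** *There exist probability densities $h_\omega$ for which $\operatorname{Cor}_\omega(n)\to0$ almost surely if and only if (A) holds. In that case they can be chosen measurable in $\omega$, with $(F_\omega)_*\mu_\omega=\mu_{\sigma\omega}$, and with $\|h_\omega\|$ bounded in terms of $\gamma$ and $D$. If functions of finite norm are dense in $L^1(\lambda_\omega)$ almost surely, this is the only measurable equivariant family of absolutely continuous probability measures.*

From now on $\mu_\omega$ is the family constructed in the proof of Theorem A. A *rate* is a deterministic, positive, nonincreasing sequence $(r(n))_{n\ge0}$ tending to $0$. Implied constants may depend on $\omega$ in any way.

**Theorem B.** *Assume (A). Almost surely, for all $n\ge1$,*
$$\operatorname{Cor}_\omega(n)\ge q_{\sigma^{-1}\omega}(n+1)/|\Delta_\omega|.\tag{2}$$
*Moreover:*

*(a) There is $\theta'>0$ with $\operatorname{Cor}_\omega(n)=O(e^{-\theta'n})$ a.s. if and only if there is $\theta>0$ with $q_\omega(n)=O(e^{-\theta n})$ a.s.*

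*(b) Let $0<\eta<1$ and $c>0$. Then $\limsup n^{-\eta}\log\operatorname{Cor}_\omega(n)\le-c$ a.s. if and only if $\limsup n^{-\eta}\log q_\omega(n)\le-c$ a.s.*

*(c) Let $r$ be a regularly varying rate. Then $\operatorname{Cor}_\omega(n)=O(r(n))$ a.s. if and only if $q_\omega(n)=O(r(n))$ a.s.*

*(d) Suppose that (U) holds and that $q_\omega\le Hr$ a.s. for a constant $H$. If $r(n)=e^{-\theta n}$, then $\operatorname{Cor}_\omega(n)\le Ce^{-\theta'n}$. If $r(n)=e^{-cn^\eta}$ with $0<\eta<1$, or if $r$ is a regularly varying rate, then $\operatorname{Cor}_\omega(n)\le Cr(n)$. Here $C$ and $\theta'>0$ do not depend on $\omega$.*

Part (a) contains the main theorem of [ABRV]. Part (d) shows that their $C_\omega$ can be taken constant. This part is close to [KL1], and is included because it needs almost no extra work.

**Corollary.** *Assume (1) and (A), and let $\beta>0$, $b\ge0$. Each of the following hypotheses implies $|\Delta_\omega|<\infty$ and the stated bound almost surely.*

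1. *If $\lambda_\omega(R_\omega>n)\le C(\omega)e^{-\theta n}$ with $\log^+C\in L^1(\mathbb P)$, then $\operatorname{Cor}_\omega(n)=O(e^{-\theta'n})$ for some $\theta'>0$.*
2. *If $\mathbb E\,\lambda_\omega(R_\omega>n)=O(e^{-cn^\eta})$, then $\operatorname{Cor}_\omega(n)=O(e^{-c'n^\eta})$. This holds for some $c'>0$ when $\eta=1$, and for every $c'<c$ when $0<\eta<1$.*
3. *If $\mathbb E\int R_\omega^{1+\beta}d\lambda_\omega<\infty$, then $\operatorname{Cor}_\omega(n)=O(n^{-\beta})$.*
4. *If $\lambda_\omega(R_\omega>n)\le Cn^{-1-\beta}(\log n)^b$ for $n\ge n_1(\omega)$, with $n_1\in L^1(\mathbb P)$, then $\operatorname{Cor}_\omega(n)=O(n^{-\beta}(\log n)^b)$.*

Theorem B goes beyond these cases. Suppose $R_\omega$ takes only the values $1$ and $N(\omega)$, with $N\in L^1(\mathbb P)$ and $\lambda_\omega(R_\omega=1)>0$. Then $q_\omega(n)=0$ for large $n$, so mixing is exponential. Yet (U) may fail, and the annealed return time need not have any moment of order greater than one.

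In each fibre let $E_k=\{\ell\le k\}\cup\{\tau\le k\}$, the set of points within $k$ steps of the base.

**Theorem C.** *Assume (A), and that $q_\omega(n)/r(n)\to1$ a.s. for a regularly varying rate $r$. Then for almost every $\omega$, every $k$, and every $\varphi$ of finite norm supported in $E_k$,*
$$\int\varphi\cdot\psi\circ F^n_\omega\,d\lambda_\omega=\big(1+\mu_\omega(\tau>n)\big)\int\varphi\,d\lambda_\omega\int\psi\,d\mu_{\sigma^n\omega}+o(r(n)),$$
*uniformly over $\psi$ supported in $E_k\subset\Delta_{\sigma^n\omega}$ with $\|\psi\|_\infty\le1$.*

Finally, let $U_\alpha$ be the map of [LSV], equal to $x(1+(2x)^\alpha)$ on $[0,\frac12]$ and to $2x-1$ on $(\frac12,1]$. Let $\alpha:\Omega\to[\alpha_-,\alpha_+]$ be measurable, where $0<\alpha_-<1$ and $\alpha_+<\infty$. We allow $\alpha_+\ge1$. Put $f_\omega=U_{\alpha(\omega)}$ and $\beta=1/\alpha_--1$.

**Theorem D.** *Suppose $p=\mathbb P(\alpha=\alpha_-)>0$. There are equivariant probability measures $\nu_\omega=\rho_\omega\,dx$, with $\rho_\omega$ Lipschitz on $(\frac12,1]$ and $\bar\rho=\mathbb E\,\rho_\omega(\frac12+)\in(0,\infty)$, such that the following holds almost surely. For every Lipschitz $\varphi$ and bounded measurable $\psi$, both vanishing near $0$,*
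$$\int\varphi\cdot\psi\circ f^n_\omega\,d\nu_\omega=\Big(1+\frac{\bar\rho}{4\beta(\alpha_-p)^{1/\alpha_-}}\,n^{-\beta}\Big)\int\varphi\,d\nu_\omega\int\psi\,d\nu_{\sigma^n\omega}+o(n^{-\beta}).$$

For $p=1$ this is the formula of [S, G]. For random maps, upper bounds of order $n^{-\beta}$ were known when $\alpha_+<1$ [KL2].

## 3. An inequality for the uncoupled mass

In Sections 3 and 4 we fix $\omega$, and the subscript $t\in\mathbb Z$ stands for $\sigma^t\omega$. For $s\le t$, let $\mathcal L_{s,t}:L^1(\Delta_s)\to L^1(\Delta_t)$ be the transfer operator. It is positive and preserves integrals. Put
$$T(s,t)=\lambda_s(R_s>t-s),\qquad Q(s,t)=\sum_{j\le s}T(j,t)=q_s(t-s),$$
$$\xi=\tfrac12(1-\gamma),\qquad K=1+D/\xi,\qquad B=e^{K+D}.$$
Since $(1-\xi-\gamma)K=\xi K\ge D$, we have $\gamma(K+D)\le(1-\xi)K$.

Call an integrable $\phi\ge0$ *regular* if $\phi(g_ax,\ell)\le e^{Kd(x,y)}\phi(g_ay,\ell)$ on every atom. Regular functions form a convex cone that is closed in $L^1$. The cone is stable under multiplication by indicators of unions of atoms. A bounded regular $\phi$ satisfies $\operatorname{Lip}\phi\le K\|\phi\|_\infty$.

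The next lemma is a version of a standard argument from [KKM].

**Lemma 1.** *Let $\phi$ be regular on $\Delta_{t-1}$, and let $w$ be the restriction of $\mathcal L_{t-1,t}\phi$ to $\Lambda_t$.*

*(i) We have $w(x)\le e^{(K+D)d(x,y)}w(y)$ on $\Lambda_t$. Hence $B^{-1}\int w\le w\le B\int w$.*

*(ii) If $0\le c\le\xi\inf w$, then $\mathcal L_{t-1,t}\phi-c1_{\Lambda_t}$ is regular, and $w-c\le2B\int(w-c)$.*

*Proof.* We have $w(x)=\sum J_a(x)\phi(g_ax,R(a)-1)$, summed over the atoms of $\Delta_{t-1}$ with $\tau=1$. Together with (1), this gives (i).

For (ii), note that on floors $\ell\ge1$ the function $\mathcal L_{t-1,t}\phi$ is a translate of $\phi$. So only the base needs checking, and we may assume $\inf w>0$. The derivative of $v\mapsto\log(e^v-c)$ is at most $1/(1-\xi)$ where $e^v\ge\inf w$. Hence $\log(w-c)$ is $(K+D)/(1-\xi)$-Lipschitz on $\Lambda_t$. Composing with $g_a$, for $a\in\mathcal A_t$, multiplies this constant by $\gamma$, which makes it at most $K$. Finally, $\sup w\le B\inf w\le2B\inf(w-c)$. ∎

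Taking $c=0$ shows that transfer operators preserve regularity. Every nonzero value of $\mathcal L_{s,t}1_{\Lambda_s}$ was taken on the base at some time in $[s,t]$, so
$$\mathcal L_{s,t}1_{\Lambda_s}\le B.\tag{3}$$
Put $u(s,t)=\int_{\Lambda_t}\mathcal L_{s,t}1_{\Lambda_s}\,d\lambda_t$. From the definition and Lemma 1(i),
$$u(s,t)\ge\lambda_s(R_s=t-s),\qquad u(s,t)\ge B^{-1}u(s,v)\,u(v,t)\quad(s\le v\le t).\tag{4}$$
So $u(s,t)>0$ whenever $t$ is a descendant of $s$. The converse also holds, because the successive return times of an orbit form a path in the graph.

**The cancellation scheme.** Let $\phi_0^+,\phi_0^-$ be bounded regular functions on $\Delta_0$ with equal integrals. For $t\ge1$ define
$$c_t=\xi\min_\pm\ \inf_{\Lambda_t}\mathcal L_{t-1,t}\phi^\pm_{t-1},\qquad \phi_t^\pm=\mathcal L_{t-1,t}\phi_{t-1}^\pm-c_t1_{\Lambda_t}.$$
By Lemma 1 these functions are regular. Their common integral $m_t$, the *uncoupled mass*, satisfies $m_{t-1}-m_t=c_t\ge0$. Also
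$$\|\mathcal L_{0,t}(\phi_0^+-\phi_0^-)\|_1\le2m_t,\qquad \phi_t^\pm\le2Bm_t\ \text{ on }\Lambda_t\quad(t\ge1).\tag{5}$$

Let $L,M\ge1$ be integers and let $0<\varepsilon\le1$. Call a time $t$ **linked** if for all $s,s'\in(t,t+L]$ there is $v$ with
$$\max(s,s')\le v\le t+M,\qquad u(s,v)\ge\varepsilon,\qquad u(s',v)\ge\varepsilon.$$
Put $\delta=\xi\varepsilon/(LB^2)$ and $I(n)=\max_\pm\int_{\tau>n}\phi_0^\pm\,d\lambda_0$.

**Lemma 2.** *If $t\ge0$ is linked, then*
$$m_{t+M}\le(1-\delta)m_t+\delta\Big(I(t+L)+2B\sum_{s=1}^tm_s\,T(s,t+L)\Big).\tag{6}$$

*Proof.* Let $z=\min_\pm\int_{\tau\le L}\phi_t^\pm$. For each sign there is $s^\pm\in(t,t+L]$ such that $\phi_t^\pm$ gives mass at least $z/L$ to $\{\tau=s^\pm-t\}$. By Lemma 1(i), $\mathcal L_{t,s^\pm}\phi_t^\pm\ge z/(LB)$ on $\Lambda_{s^\pm}$. Choose $v$ for the pair $s^+,s^-$. Then for both signs
$$\int_{\Lambda_v}\mathcal L_{t,v}\phi_t^\pm\ge\frac{z\varepsilon}{LB}.$$
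The function
$$\mathcal L_{t,v}\phi_t^\pm-\mathcal L_{v-1,v}\phi_{v-1}^\pm=\sum_{t<j<v}c_j\mathcal L_{j,v}1_{\Lambda_j}$$
is nonnegative and has integral $m_t-m_{v-1}$. Lemma 1(i) therefore gives
$$m_{v-1}-m_v=c_v\ge\frac\xi B\Big(\frac{z\varepsilon}{LB}-(m_t-m_{v-1})\Big).$$
Since $\xi/B\le1$, it follows that $m_t-m_v\ge\delta z$. Thus
$$m_{t+M}\le m_t-\delta z=(1-\delta)m_t+\delta\max_\pm\int_{\tau>L}\phi_t^\pm.$$

We bound the last integral floor by floor. For $1\le s\le t$, on floor $t-s$ we have $\phi_t^\pm(x,t-s)=\phi_s^\pm(x,0)\le2Bm_s$. The part of this floor with $\tau>L$ has measure $T(s,t+L)$. The floors $\ell\ge t$ together contribute $\int_{\tau>t+L}\phi_0^\pm\le I(t+L)$. ∎

## 4. Solving the inequality

Call a rate $r$ *subexponential* if $r(n+1)/r(n)\to1$ and
$$\lim_{L\to\infty}\limsup_{n\to\infty}\frac1{r(n)}\sum_{j=L}^{n-L}\big(r(j-1)-r(j)\big)r(n-j)=0.\tag{7}$$
This is a form of the classical notion; see [FKZ]. We need two examples.

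* **Regularly varying rates.** Splitting the sum at $j=n/2$ bounds it by $2r(L-1)r(\lfloor n/2\rfloor)$, and $r(\lfloor n/2\rfloor)=O(r(n))$.
* **The rates $r(n)=e^{-cn^\eta}$ with $0<\eta<1$.** Here $r(j-1)\le e^cr(j)$ and $j^\eta+(n-j)^\eta-n^\eta\ge(1-\eta)\min(j,n-j)^\eta$. So the sum is at most $2e^cr(n)\sum_{j\ge L}e^{-c(1-\eta)j^\eta}$.

Given a rate $r$ and $H\ge1$, call $t$ **good** if it is linked and $Q(t,t+n)\le Hr(n)$ for all $n\ge0$. Let $S_n$ be the number of good times in $[0,n]$.

**Proposition 3.** *Let $r$ be subexponential or of the form $e^{-\theta n}$, and let $H\ge1$. There is $L$, with $r(L)\le1/(4BH)$, such that the following holds. For all $M$ and $\varepsilon$ there is a nonincreasing sequence $(y_j)_{j\ge0}$ such that every cancellation scheme satisfies*
$$m_n\le\max\big(m_0,\|\phi_0^+\|_\infty,\|\phi_0^-\|_\infty\big)\,y_{S_n}\qquad(n\ge0).$$
*In the subexponential case $y_j=O(r(j))$. In the exponential case $y_j=O(e^{-\theta'j})$ for some $\theta'>0$. The integer $L$ depends only on $r,H,\gamma,D$, and $y$ depends only on these and on $M,\varepsilon$.*

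*Proof.* **Step 1: a comparison sequence.** We construct a nonincreasing $y$ with $y_0=\dots=y_M=1$ such that, for all $i\ge0$,
$$y_{i+M}\ge(1-\delta/2)\,y_i,\tag{8}$$
$$y_i\,r(L)+\sum_{j=1}^i(y_{j-1}-y_j)\,r(L+i-j)\le\frac{y_i}{4BH}.\tag{9}$$
The case $i=0$ of (9) is the asserted bound on $r(L)$.

Suppose first that $r$ is subexponential, and put $\kappa=1/(8BH)$. Choose $L$ and $n_0$ such that $r(L)\le\kappa$ and the sum in (7) is at most $\kappa r(n)$ for $n\ge n_0$. Given $M$ and $\varepsilon$, choose $N\ge\max(L,M,n_0)$ such that $r(j+1)/r(j)\ge(1-\delta/2)^{1/M}$ for $j\ge N$. Put
$$y_j=\min\big(1,r(j)/r(N)\big).$$
Then (8) holds. The sum in (9) vanishes for $i\le N$. For $i>N$, taking $n=i+L$ shows that it is at most $\kappa r(i+L)/r(N)\le\kappa y_i$. So (9) holds.

Now suppose $r(n)=e^{-\theta n}$. Choose $L$ with
$$e^{-\theta L}\Big(1+\sum_{k\ge0}e^{\theta(1-k)/2}\Big)\le\frac1{4BH}.$$
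Given $M$ and $\varepsilon$, choose $0<\theta'\le\theta/2$ with $e^{-\theta'M}\ge1-\delta/2$. Put $y_j=\min(1,e^{-\theta'(j-M)})$. Then (8) holds, and (9) follows from $y_{j-1}\le e^{\theta(i-j+1)/2}y_i$.

**Step 2: induction over the good times.** By homogeneity, assume that the maximum in the statement is $1$. List the nonnegative good times as $t_1<t_2<\cdots$. Since $m$ is nonincreasing, it suffices to prove $m_{t_i}\le y_i$ for all $i$. This is clear for $i\le M$. We assume it for all indices up to some $i\ge1$, and prove it for $i+M$.

For $s\le t_i$ let $k(s)=\#\{j:t_j<s\}$. The induction hypothesis gives $m_s\le y_{k(s)}$ for $1\le s\le t_i$. For $s\le0$ we have $y_{k(s)}=1$, and $I(t_i+L)\le\sum_{s\le0}T(s,t_i+L)$. Moreover,
$$y_{k(s)}=y_i+\sum_{j=1}^i(y_{j-1}-y_j)1_{\{s\le t_j\}}.$$
Hence the large bracket in (6), at $t=t_i$, is at most
$$2B\sum_{s\le t_i}y_{k(s)}T(s,t_i+L)=2B\Big(y_iQ(t_i,t_i+L)+\sum_{j=1}^i(y_{j-1}-y_j)Q(t_j,t_i+L)\Big).$$
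Each $t_j$ is good and $t_i-t_j\ge i-j$, so $Q(t_j,t_i+L)\le Hr(L+i-j)$. By (9), the bracket in (6) is at most $y_i/2$. Since $t_{i+M}\ge t_i+M$, inequalities (6) and (8) give
$$m_{t_{i+M}}\le m_{t_i+M}\le(1-\delta/2)y_i\le y_{i+M}.\qquad∎$$

## 5. Proofs of Theorems A and B and of the Corollary

### Good times have high density

Assume (A). Let $r$ be as in Proposition 3, with $q_\omega(n)=O(r(n))$ a.s., and let $0<\zeta<1$. We choose parameters in the following order.

1. Choose $H\ge1$ with $\mathbb P(q_\omega\le Hr)>1-\zeta/2$.
2. Take $L$ from Proposition 3.
3. Choose $M$ large and $\varepsilon$ small, so that time $0$ is linked with probability greater than $1-\zeta/2$. This is possible by (A) and (4), since only finitely many pairs $s,s'$ are involved.

Let $G$ be the set of $\omega$ for which time $0$ is good. Then $\mathbb P(G)>1-\zeta$, and $t$ is good exactly when $\sigma^t\omega\in G$. By Birkhoff's theorem, almost surely there are infinitely many negative good times, and
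$$S_n/n\to\mathbb P(G)>1-\zeta.\tag{10}$$

A suitable $r$ always exists. Indeed $q_\omega(n)\downarrow0$ a.s., so there are integers $N_k\ge2$ with $N_{k+1}\ge N_k^2$ and $\mathbb P(q_\omega(N_k)>1/k)\le2^{-k}$. Put $r=1/k$ on $[N_k,N_{k+1})$ and $r=1$ on $[0,N_1)$. This rate is slowly varying, and $q_\omega=O(r)$ a.s. by the Borel–Cantelli lemma.

### The equivariant densities

Let $s'\le s\le t$. Apply Proposition 3, with initial time $s$, to the regular probability densities $\mathcal L_{s',s}1_{\Lambda_{s'}}$ and $1_{\Lambda_s}$. By (3) and (5),
$$\|\mathcal L_{s',t}1_{\Lambda_{s'}}-\mathcal L_{s,t}1_{\Lambda_s}\|_1\le2By_j,$$
where $j$ is the number of good times in $[s,t]$. So
$$h_t=\lim_{s\to-\infty}\mathcal L_{s,t}1_{\Lambda_s}$$
exists in $L^1$ almost surely. It is a regular probability density with $h_t\le B$, and hence $\|h_t\|\le(1+K)B$. It is measurable in $\omega$, being a limit of measurable families. It satisfies $\mathcal L_{t,t+1}h_t=h_{t+1}$, and it does not depend on $r$ or $\zeta$.

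### The main estimate

Let $\|\varphi\|\le1$. Then $\varphi+2$ takes values in $[1,3]$, and it is regular because $K\ge1$. Apply Proposition 3 and (5) to the pair $\phi$ and $h_0\int\phi$, first with $\phi=\varphi+2$ and then with $\phi=2$. The maxima in Proposition 3 are at most $3B|\Delta_\omega|$ and $2B|\Delta_\omega|$. Subtracting gives
$$\operatorname{Cor}_\omega(n)=\sup_{\|\varphi\|\le1}\Big\|\mathcal L_{0,n}\varphi-h_n\int\varphi\,d\lambda_0\Big\|_1\le10B\,|\Delta_\omega|\,y_{S_n}.\tag{11}$$

### Proof of Theorem A

Under (A), estimates (10) and (11) give $\operatorname{Cor}_\omega(n)\to0$ a.s.

For uniqueness, let $h'_\omega$ be another measurable equivariant family of probability densities. Approximating $h'_0$ in $L^1$ by functions of finite norm gives
$$\|h'_n-h_n\|_1=\|\mathcal L_{0,n}h_0'-h_n\|_1\to0\quad\text{a.s.}$$
The law of the left side does not depend on $n$, so $h'=h$ a.s.

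Conversely, suppose $\operatorname{Cor}_\omega(n)\to0$ a.s. for some family of densities, and let $s<s'$. The function $\mathcal L_{s,s'}1_{\Lambda_s}-1_{\Lambda_{s'}}$ has finite norm and integral zero. Hence, for large $t$, the probability densities $\mathcal L_{s,t}1_{\Lambda_s}$ and $\mathcal L_{s',t}1_{\Lambda_{s'}}$ are at $L^1$ distance less than $2$. They must then both give positive mass to some floor $\ell$. The time $t-\ell$ is a common descendant of $s$ and $s'$. ∎

### Proof of Theorem B

Take $\varphi=1-|\Delta_\omega|1_{\Lambda_\omega}$ and $\psi=1_{\{\ell>n\}}$. Then $\int\varphi\,d\lambda_\omega=0$ and $\|\varphi\|\le|\Delta_\omega|$. The function $\psi\circ F^n_\omega$ is the indicator of $\{\ell\ge1,\ \tau>n\}$, a set of measure $q_{\sigma^{-1}\omega}(n+1)$ on which $\varphi=1$. This proves (2). Since $\sigma$ preserves $\mathbb P$, the "only if" parts of (a)–(c) follow.

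The "if" parts of (a) and (c) follow from (10) and (11) with $\zeta=1/2$. For (b), use $r(n)=e^{-c'n^\eta}$ with $0<c'<c$. Then (10) and (11) give
$$\limsup n^{-\eta}\log\operatorname{Cor}_\omega(n)\le-c'(1-\zeta)^\eta\quad\text{a.s.}$$
Let $c'\uparrow c$ and $\zeta\downarrow0$ along sequences.

For (d), choose $n_0\ge1$ such that every $n\ge n_0$ is a sum of the integers $p_i$ in (U), with repetitions allowed. By (4), $u(s,s+n)\ge(\varepsilon_0/B)^n$ for such $n$. Take $M=L+n_0$ and $\varepsilon=(\varepsilon_0/B)^M$. Then almost surely every $t$ is linked, with $v=t+M$, and so every $t$ is good. Thus $S_n=n+1$ and $|\Delta_\omega|\le Hr(0)$, and (11) gives the claim. ∎

### Proof of the Corollary

An integrable $X$ satisfies $X(\sigma^{-\ell}\omega)=o(\ell)$ a.s. In case 1 this shows that the series in
$$q_\omega(n)\le e^{-\theta n}\sum_{\ell\ge0}C(\sigma^{-\ell}\omega)e^{-\theta\ell}$$
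converges. In case 4 it shows that $q_\omega(0)<\infty$, and that $n_1(\sigma^{-\ell}\omega)\le n+\ell$ for all $\ell\ge0$ once $n$ is large. Hence $q_\omega(n)=O(n^{-\beta}(\log n)^b)$.

For cases 2 and 3 use
$$\mathbb E\,q_\omega(n)=\sum_{k\ge n}\mathbb E\,\lambda_\omega(R_\omega>k),$$
which is finite for $n=0$. In case 2, $\sum_ne^{c'n^\eta}q_\omega(n)$ has finite mean for every $c'<c$, so $q_\omega(n)=O(e^{-c'n^\eta})$ a.s. In case 3, $\sum_{n\ge1}n^{\beta-1}q_\omega(n)$ has finite mean, so $q_\omega(n)=O(n^{-\beta})$ a.s. by monotonicity. In every case Theorem B applies. ∎

## 6. Proof of Theorem C

The idea is to couple $\varphi$ with $\mu_\omega$ conditioned to return by time $n$. This removes the main term.

Let $-\beta\le0$ be the index of $r$. Choose the parameters of Section 5 with $\zeta=1/2$. Fix $\omega$ for which the densities $h_t$ exist, (10) holds, and $q_s(n)\sim r(n)$ for every $s\in\mathbb Z$. For fixed $s$ we then have $Q(s,n)\sim r(n)$, and so
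$$T(s,n)=Q(s,n)-Q(s-1,n)=o(r(n)).\tag{12}$$
In particular, $\lambda_0(E_k\cap\{\tau>n\})=o(r(n))$.

If $\|\varphi\|\le1$, then $\varphi$ is the difference of the regular functions $(\varphi+2)1_{E_k}$ and $2\cdot1_{E_k}$. So we may assume that $\varphi$ is a bounded regular probability density supported in $E_k$.

Put $e_n=\mu_0(\tau>n)\le Bq_0(n)$, and consider only $n$ with $e_n\le1/2$. Run the cancellation scheme from
$$\phi_0^+=\varphi,\qquad\phi_0^-=\frac{h_0\,1_{\{\tau\le n\}}}{1-e_n}.$$
Denote its uncoupled masses by $m_t^{(n)}$. Since $\phi_0^-\le2B$, Proposition 3 and (10) give
$$m_t^{(n)}\le Cr(t)\qquad(t\ge0),\tag{13}$$
with $C$ independent of $n$ and $t$. Therefore
$$W(x)=\limsup_{n\to\infty}\ m^{(n)}_{\lfloor xn\rfloor}/r(n)$$
is finite and nonincreasing on $(0,1]$. We claim that $W(1)=0$.

Fix $0<x<x'<1$ and put $\kappa=(x'-x)/4$. By (10), for large $n$ there are good times
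$$t'\in[xn,(x+\kappa)n],\qquad t\in[(x+2\kappa)n,(x+3\kappa)n].$$
For large $n$ we also have $t+\max(L,M)\le\lfloor x'n\rfloor$. We apply (6) at time $t$.

The initial term satisfies
$$I(t+L)\le o(r(n))+2B\big(q_0(\lfloor xn\rfloor)-q_0(n)\big)=2B(x^{-\beta}-1)\,r(n)+o(r(n)).$$
Fix $J\ge1$, and split $\sum_{s=1}^tm_s^{(n)}T(s,t+L)$ into three ranges.

* The range $s\le J$ contributes $o(r(n))$, by (12).
* The range $J<s\le t'$ contributes at most $Cr(J)Q(t',t+L)\le CHr(J)\,r(\lfloor\kappa n\rfloor)$, by (13) and because $t'$ is good.
* The range $t'<s\le t$ contributes at most $m^{(n)}_{\lfloor xn\rfloor}Hr(L)\le m^{(n)}_{\lfloor xn\rfloor}/(4B)$, because $t$ is good.

Insert these bounds in (6) and divide by $r(n)$. Letting $n\to\infty$, and then $J\to\infty$, gives
$$W(x')\le(1-\delta/2)W(x)+2B\delta\,(x^{-\beta}-1).$$
Now let $x'\uparrow1$, and then $x\uparrow1$. We obtain $W(1-)\le(1-\delta/2)W(1-)$. Hence $W(1)\le W(1-)=0$, as claimed.

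The set $\{\tau\le n\}$ is the preimage of $\{\ell<n\}$ under $F^n_\omega$. So the claim and (5) give
$$\Big\|\mathcal L_{0,n}\varphi-\frac{h_n\,1_{\{\ell<n\}}}{1-e_n}\Big\|_1=o(r(n)).$$
We integrate this against $\psi$. The indicator can be removed at cost $o(r(n))$, because for $n>k$
$$\mu_n(E_k\cap\{\ell\ge n\})=\mu_0(n<\tau\le n+k)\le B\big(q_0(n)-q_0(n+k)\big)=o(r(n)).$$
Finally, $(1-e_n)^{-1}=1+e_n+O(r(n)^2)$. ∎

## 7. Proof of Theorem D

### The tower

Take $\Lambda=(\frac12,1]$, $\lambda=2\,dx$ and $d(x,y)=|x-y|$. Let $R_\omega$ be the first return time to $\Lambda$. Let $V_j:[0,1]\to[0,\frac12]$ be the inverse of the left branch of $f_{\sigma^j\omega}$. Then
$$\{R_s>n-s\}=\big(\tfrac12,\tfrac12+\tfrac12T(s,n)\big],\qquad T(s,n)=V_{s+1}\circ\dots\circ V_n(1).$$
Each $V_j$ is at most the inverse left branch of $U_{\alpha_+}$. Hence $T(s,n)\to0$ as $n-s\to\infty$, uniformly in $\omega$.

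For each $t>s$ there is one return branch from time $s$ to time $t$. Its inverse is
$$g=\tfrac12\big(1+V_{s+1}\circ\dots\circ V_{t-1}\big).$$
So (A) holds, and $0<g'\le\frac12$.

For distortion, put $A=1+\alpha_+$. We claim that every composition $\Psi$ of inverse left branches satisfies $x|\Psi''(x)|/\Psi'(x)\le A$. This is true of the identity. Suppose it is true of $\Psi$, and let $V$ be the inverse left branch of $U_\alpha$. Put $y=V(x)$ and $w=(2y)^\alpha$. Then
$$x=y(1+w),\qquad U_\alpha'(y)=1+(1+\alpha)w,\qquad yU_\alpha''(y)=\alpha(1+\alpha)w.$$
Therefore
$$\frac{x|(\Psi\circ V)''(x)|}{(\Psi\circ V)'(x)}\le\frac{1+w}{U_\alpha'(y)}\Big(A+\frac{\alpha(1+\alpha)w}{U_\alpha'(y)}\Big)\le\frac{A(1+w)+A\alpha w}{U'_\alpha(y)}=A.$$
This proves the claim. Since $J_a=g_a'$, condition (1) holds with $\gamma=\frac12$ and $D=2A$.

### The tail

We use the standard telescoping argument, as in [BBR]. Fix $n$, and put $z_s=2T(s,n)$ for $s<n$. Then $z_{n-1}=1$ and $z_j=z_{j-1}\big(1+z_{j-1}^{\alpha(\sigma^j\omega)}\big)$. Hence
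$$z_s^{-\alpha_-}=1+\sum_{j=s+1}^{n-1}\Phi\big(z_{j-1},\alpha(\sigma^j\omega)\big),\qquad\Phi(z,\alpha)=z^{-\alpha_-}\big(1-(1+z^\alpha)^{-\alpha_-}\big).$$
For $w\in[0,1]$ we have $\alpha_-w(1-w)\le1-(1+w)^{-\alpha_-}\le\alpha_-w$. So $0\le\Phi\le\alpha_-$, and for $z\le\zeta<1$,
$$\alpha_-(1-\zeta^{\alpha_-})1_{\{\alpha=\alpha_-\}}\le\Phi(z,\alpha)\le\alpha_-\zeta^{\alpha-\alpha_-}.\tag{14}$$
The number of indices $j$ with $z_{j-1}>\zeta$ is bounded in terms of $\zeta$ and $\alpha_+$. The means of both bounds in (14) tend to $\alpha_-p$ as $\zeta\to0$.

For bounded measurable $\chi$, Birkhoff's theorem for $\sigma$ and $\sigma^{-1}$ gives, almost surely,
$$\sup_{s\le0}\Big|\frac1{n-s}\sum_{j=s+1}^{n-1}\chi(\sigma^j\omega)-\mathbb E\chi\Big|\to0\qquad(n\to\infty).$$
Apply this to the two bounds in (14), and let $\zeta\to0$ along a sequence. We obtain, almost surely as $n\to\infty$,
$$T(s,n)=\big(\tfrac12+o(1)\big)\big(\alpha_-p\,(n-s)\big)^{-1/\alpha_-}\quad\text{uniformly in }s\le0.\tag{15}$$
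Summing over $s\le0$ gives
$$q_\omega(n)\sim r(n):=\frac{(n+1)^{-\beta}}{2\beta(\alpha_-p)^{1/\alpha_-}}.$$
In particular, $|\Delta_{\sigma^n\omega}|\le n+q_\omega(n)$ is finite for all large $n$. By stationarity, $|\Delta_\omega|<\infty$ a.s. So Theorems A and C apply.

### The constant

By Lemma 1(i) and the bound $h_\omega\le B$, the functions $h_\omega|_\Lambda$ are uniformly Lipschitz. Put $\chi(\omega)=h_\omega(\frac12+)\in[0,B]$. We have $\mathbb E\chi>0$. Otherwise Lemma 1(i) would force $h_\omega=0$ on the base a.s., and then on every floor by equivariance.

Equivariance gives
$$\mu_\omega(\tau>n)=\sum_{s\le0}\int_{\{R_s>n-s\}}h_s\,d\lambda=\sum_{s\le0}\big(\chi(\sigma^s\omega)+o(1)\big)T(s,n),$$
where the $o(1)$ is uniform in $s$. By Birkhoff's theorem, $\sum_{j=0}^{\ell}(\chi(\sigma^{-j}\omega)-\mathbb E\chi)=o(\ell)$ a.s. Summation by parts then gives
$$\sum_{\ell\ge0}\big(\chi(\sigma^{-\ell}\omega)-\mathbb E\chi\big)(n+\ell)^{-1-\beta}=o(n^{-\beta}).$$
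Together with (15), this yields
$$\mu_\omega(\tau>n)\sim(\mathbb E\chi)\,r(n).\tag{16}$$

### Projection to the interval

Let $\pi_\omega(x,\ell)=f^\ell_{\sigma^{-\ell}\omega}(x)$ and $\nu_\omega=(\pi_\omega)_*\mu_\omega$. These measures are absolutely continuous. They are equivariant because $\pi_{\sigma\omega}\circ F_\omega=f_\omega\circ\pi_\omega$. Only floor $0$ projects into $\Lambda$, so $\rho_\omega=2h_\omega$ on $\Lambda$ and $\bar\rho=2\mathbb E\chi$.

Points with $\ell\ge1$ and $\tau>k$ project into a neighbourhood of $0$ that shrinks to $\{0\}$ as $k\to\infty$, uniformly in $\omega$. Hence the lifts of $\varphi$ and $\psi$ are supported in $E_k$ for some fixed $k$. The maps $x\mapsto\pi_\omega(g_ax,\ell)$ are $1$-Lipschitz, so $(\varphi\circ\pi_\omega)h_\omega$ has finite norm. Applying Theorem C to this function and to $\psi\circ\pi_{\sigma^n\omega}$, and using (16), gives the stated formula. ∎
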